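\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem{conjectureintro}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Independence of maximal Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which collections of maximal Brill--Noether loci can contain a given curve. If $g\ge (r+1)(r+2)(r+3)$, we show that for every $I\subseteq\{1,\dots,r\}$ there is a curve of genus $g$ that lies in the maximal loci with ranks in $I$ and in no other maximal locus. Such curves are dense in a component of the intersection that has the expected codimension. Using K3 surfaces, we also show that in large genus every set of at most nine ranks occurs, with no bound on the ranks.
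\end{abstract}

\maketitle

\section*{Introduction}

A smooth curve of genus $g$ is Brill--Noether special if it carries a $g^r_d$ for which
\[
\rho(g,r,d)=g-(r+1)(g-d+r)
\]
is negative. The curves with a $g^r_d$ form the Brill--Noether locus $\M^r_{g,d}\subseteq\M_g$. Every special curve lies in one of the \emph{expected maximal} loci $\M^r_g$, of which there is one for each rank $r$ in
\[
R_g=\{r\ge 1 : r(r+1)\le g\};
\]
see \S\ref{ss:max}. A basic problem of refined Brill--Noether theory is to decide when membership in some of these loci forces membership in another.

Auel and Haburcak \cite{AH} conjectured that there are no containments between the $\M^r_g$ unless $g=7,8,9$. Auel, Haburcak and Larson \cite{AHL} proved that $\M^r_g\nsubseteq\M^s_g$ for all $s>r\geq 2$ once $g\ge 4(r+1)^{5/2}+(r+1)^2+2(r+1)^{3/2}$, and further cases appear in \cite{BH,Teixidor}. Auel, Haburcak and Knutsen \cite{AHK} then proved the conjecture in a stronger form: for $g\neq7,8,9$, each $\M^r_g$ contains a curve lying in no other $\M^s_g$. See \cite{Vogt} for a survey.

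These results concern the consequences of carrying one special linear series. They leave open whether two or more such series together force a further one. Define the \emph{type} of a curve $C$ of genus $g$ to be the set
\[
\{r\in R_g : C\in\M^r_g\}.
\]
The Brill--Noether theorem says that the empty type occurs, and \cite{AHK} says that the one-element types occur. Our main result treats sets of any size.

\begin{theoremintro}\label{thm:A}
Fix $r\ge1$ and let $g\ge(r+1)(r+2)(r+3)$. For every $I\subseteq\{1,\dots,r\}$, the intersection $\bigcap_{i\in I}\M^i_g$ has a component of the expected codimension whose general curve has type $I$. In particular,
\[
\bigcap_{i\in I}\M^i_g\ \nsubseteq\bigcup_{s\in R_g\setminus I}\M^s_g.
\]
\end{theoremintro}

\noindent
The expected codimension is the sum of the numbers $-\rho$. Theorem~\ref{thm:main} is a more precise version. It allows ranks of order $\sqrt g$ when the Brill--Noether numbers involved are bounded, as for Brill--Noether divisors.

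\medskip

For small sets we can remove the restriction on the ranks.

\begin{theoremintro}\label{thm:B}
For $g$ sufficiently large, every subset of $R_g$ with at most nine elements is the type of a smooth curve of genus $g$.
\end{theoremintro}

The expected codimensions of all the $\M^r_g$ add up to at most $g/2+O(\sqrt g)$, which is far below $\dim\M_g$. This suggests the following statement. We do not prove it; Theorems~\ref{thm:A} and~\ref{thm:B} are partial results towards it.

\begin{conjectureintro}\label{conj}
For $g$ sufficiently large, every subset of $R_g$ is the type of a smooth curve of genus $g$.
\end{conjectureintro}

The curves in \cite{AHK} lie on K3 surfaces, and the special series comes from a generator of the Picard group. Since the Picard number is at most $20$, this method cannot impose an unbounded number of independent series. We use it for Theorem~\ref{thm:B}. For Theorem~\ref{thm:A} we instead construct twice-pointed curves that are special for exactly one rank, and join them in a chain. Each is a smoothing of a chain of elliptic curves with one torsion condition. The large order of the torsion point excludes higher ranks, as in work of Farkas \cite{Farkas} and of Choi, Kim and Kim \cite{CKK}. The new step is to exclude lower ranks, which we do by a first-order computation with theta functions. The assembly of limit linear series from skew diagrams follows Pflueger \cite{Pflueger} and Teixidor i Bigas \cite{Teixidor}.

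\subsection*{Outline}
Section~\ref{sec:background} recalls the expected maximal loci and limit linear series on chains. In Section~\ref{sec:rigid}, we construct the twice-pointed curves. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and deduce Theorem~\ref{thm:A}. In Section~\ref{sec:K3}, we prove Theorem~\ref{thm:B}.

\section{Brill--Noether loci}\label{sec:background}

All varieties are defined over the complex numbers.

\subsection{Expected maximal Brill--Noether loci}\label{ss:max}
For $r\ge 1$, put
\[
b_r=\floor{\frac{g}{r+1}}+1,\qquad d_r=g+r-b_r,\qquad c_r=(r+1)b_r-g.
\]
Then $d_r$ is the largest degree for which $\rho(g,r,d_r)<0$, and
\[
1\le c_r=-\rho(g,r,d_r)\le r+1.
\]
By \cite[Lemma 1.1]{AHL}, the expected maximal loci are the $\M^r_g=\M^r_{g,d_r}$ with $r\in R_g$. For these ranks $r+1\le b_r$, or equivalently $d_r\le g-1$. We also have
\begin{equation}\label{eq:gap}
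b_r-b_{r+1}\ge\floor{\frac{g}{(r+1)(r+2)}}.
\end{equation}
Thus on $R_g$ the function $b_r$ is strictly decreasing and $r+b_r$ is non-increasing.

\subsection{Linear series on twice-pointed curves}\label{ss:pointed}
Let $(Y,p,q)$ be a smooth curve of genus $h\ge1$ with two distinct points. For $M\in\Pic^{h-1}(Y)$ and $n\in\Z$, write $M_n=M(nq-np)$.

\begin{defn}
A \emph{diagram} is a finite set $\sigma$ of \emph{boxes} $(x,y)\in\Z^2$ such that each \emph{row} $\{y:(x,y)\in\sigma\}$ is an interval. The \emph{content} of $(x,y)$ is $x-y$. The \emph{spread} of $\sigma$ is the difference between its largest and smallest contents. We say that $Y$ \emph{supports} $\sigma$ if there is an $M\in\Pic^{h-1}(Y)$ such that, for every $n$, the number of boxes of content $n$ is at most $h^0(M_n)$.
\end{defn}

Supporting a given diagram is a closed condition on $(Y,p,q)$.

Fix an integer $\gamma$. When $Y$ is a component of a chain, $\gamma$ will be the total genus of the preceding components. Let $(L,V)$ be a $g^r_d$ on $Y$, with vanishing orders $\alpha_1<\dots<\alpha_{r+1}$ at $p$ and $\beta_1>\dots>\beta_{r+1}$ at $q$. Its \emph{shape} is the pair $(\lambda,\mu)$ of non-increasing sequences defined by
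\[
\alpha_x=\gamma+x-1-\lambda_x,\qquad \beta_x=d-\gamma-h-x+1+\mu_x.
\]

\begin{lemma}\label{lem:support}
If $Y$ has a linear series of shape $(\lambda,\mu)$, then $Y$ supports the diagram $\mu/\lambda=\{(x,y):\lambda_x<y\le\mu_x\}$.
\end{lemma}
\begin{proof}
Take $M=L(-\gamma p-(d-\gamma-h+1)q)$. Suppose that the first and last rows with a box of content $n$ are $x_1$ and $x_2$. Then $\alpha_{x_1}\ge\gamma+n$ and $\beta_{x_2}\ge d-\gamma-h+1-n$. The subspaces $V(-\alpha_{x_1}p)$ and $V(-\beta_{x_2}q)$ have dimensions $r+2-x_1$ and $x_2$. Their intersection lies in $H^0(M_n)$ and has dimension at least $x_2-x_1+1$.
\end{proof}

Let $\lambda\subseteq\mu$ be partitions with at most $r+1$ parts whose associated orders $\alpha_x,\beta_x$ lie in $[0,d]$. Write $G_{\lambda,\mu}(Y)$ for the projective scheme of $g^r_d$'s with at least these vanishing orders. The twice-pointed existence theorem \cite[Theorem 1.1]{Osserman} gives
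\begin{equation}\label{eq:exist}
G_{\lambda,\mu}(Y)\ne\emptyset\quad\text{if } |\mu/\lambda|\le h
\end{equation}
for general $(Y,p,q)$, and hence for every $(Y,p,q)$ by properness.

\begin{lemma}\label{lem:finite}
If every point of $G_{\lambda,\mu}(Y)$ has shape exactly $(\lambda,\mu)$, then $G_{\lambda,\mu}(Y)$ is finite.
\end{lemma}
\begin{proof}
The ramification divisor has constant multiplicity at $p$. Its remaining part defines a morphism from $G_{\lambda,\mu}(Y)_{\mathrm{red}}$ to a symmetric power of the affine curve $Y\setminus\{p\}$, so it takes finitely many values. The ramification divisor determines $L^{\otimes(r+1)}$. For fixed $L$ it determines $V$ up to finitely many choices, since the Wronski map is a base point free linear projection of the Grassmannian.
\end{proof}

\subsection{Limit linear series on chains}\label{ss:lls}
A \emph{chain} $X=Y_1\cup\dots\cup Y_k$ is obtained from twice-pointed curves $(Y_j,p_j,q_j)$ by gluing $q_j$ to $p_{j+1}$. A limit $g^r_d$ on $X$ consists of a $g^r_d$ on each $Y_j$, of shape $(\lambda^j,\mu^j)$, such that $\lambda^{j+1}_x\le\mu^j_x$ for all $j$ and $x$. It is \emph{refined} if equality always holds. We use two results of Eisenbud and Harris \cite[Proposition 2.1 and Theorem 3.3]{EH}, for a chain $X$ of genus $g$.
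\begin{enumerate}
\item[(EH1)] If $X$ lies in the closure of $\M^r_{g,d}$, then $X$ has a limit $g^r_d$.
\item[(EH2)] Over a suitable smooth \'etale neighborhood $B$ of $X$ in $\overline{\M}_g$, there is a scheme of finite type parametrizing the refined limit $g^r_d$'s on the fibers. Each of its components has dimension at least $\dim B+\rho(g,r,d)$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
If a chain of genus $g$ has a limit $g^r_{d_r}$, then the rectangle $[1,r+1]\times[1,b_r]$ is a union of diagrams $\sigma_j$ such that $Y_j$ supports $\sigma_j$.
\end{lemma}
\begin{proof}
Vanishing orders are non-negative and distinct, so $\lambda^1_x\le0$ and $\mu^k_x\ge b_r$. Since $\lambda^{j+1}_x\le\mu^j_x$, the diagrams $\mu^j/\lambda^j$ cover the rectangle. Intersect them with the rectangle and apply Lemma~\ref{lem:support}.
\end{proof}

\section{Twice-pointed curves with one special line bundle}\label{sec:rigid}

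For $M\in\Pic^{h-1}(Y)$, put
\[
\iota(M)=\sum_{n\in\Z}h^0(M_n).
\]
A diagram supported by $Y$ has at most $\sup_M\iota(M)$ boxes. Call a set $N\subset\Z$ \emph{symmetric} if $N=a-N$ for some $a\in\Z$. The aim of this section is the following.

\begin{prop}\label{prop:rigid}
Let $N\subset\Z$ be a set of $h+1\ge3$ integers that is not symmetric and contains no two consecutive integers. There are a smooth twice-pointed curve $(Y,p,q)$ of genus $h$ and an $M\in\Pic^{h-1}(Y)$ such that
\begin{enumerate}
\item[(i)] $h^0(M_n)=1$ for $n\in N$, and $h^0(M_n)=0$ for $n\notin N$;
\item[(ii)] every $M'\in\Pic^{h-1}(Y)$ with $\iota(M')\ge h+1$ is of the form $M_n$ or $K_Y\otimes M_n^{-1}$.
\end{enumerate}
\end{prop}

\subsection{Theta functions}
Consider a small analytic versal deformation of a twice-pointed chain of genus $h$, with the marked points $p,q$ on its two end components. The chain may be a single smooth curve. Let $\J$ be the relative Jacobian, identified with $\Pic^{h-1}$ on the smooth fibers by a theta characteristic. Let $\theta$ be the corresponding theta function, let $\Delta$ be the section $q-p$, and put
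\[
f_n(z)=\theta(z+n\Delta).
\]
On a smooth fiber, Riemann's singularity theorem identifies $h^0(M_n)$ with the multiplicity of $f_n$ along the fiber at the point $M$. On a reducible fiber, the Jacobian, $\theta$ and $\Delta$ are the products of those of the components, so these multiplicities add.

For a finitely supported function $\nu\colon\Z\to\Z_{\ge0}$, let $W_\nu\subseteq\J$ be the closed analytic set where $f_n$ has multiplicity at least $\nu(n)$ along the fiber for every $n$. It is proper over the base. We write $|\nu|=\sum\nu(n)$, and $W_N$ when $\nu$ is the indicator function of $N$. These sets are permuted by the group $\Gamma$ generated by $z\mapsto z+\Delta$ and $z\mapsto-z$.

On an elliptic curve with $q-p$ non-torsion, $\iota\le1$. So if $|\nu|>h$, then $W_\nu$ has empty fiber over a chain of $h$ such curves. We obtain a form of the twice-pointed Brill--Noether theorem.

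\begin{lemma}\label{lem:general}
A given diagram with more than $h$ boxes is not supported by the general twice-pointed curve of genus $h$. \qed
\end{lemma}

\begin{defn}
Let $|N|=h+1$. A point of $W_N$ over a smooth curve is \emph{regular} if the differentials $df_n$, $n\in N$, are linearly independent on $\J$, and any $h$ of their restrictions $d_zf_n$ to the fiber are linearly independent. It is \emph{rigid} if it is regular, has $\iota=h+1$, and its $\Gamma$-orbit contains every point of the fiber with $\iota\ge h+1$.
\end{defn}

To prove Proposition~\ref{prop:rigid}, it suffices to find a rigid point of $W_N$.

\subsection{Attaching an elliptic curve}
Let $z_0\in W_N$ be a regular point over $(Y,p,q)$, corresponding to a line bundle $M$. Assume that no two consecutive $M_n$ are effective. There is a relation $\sum_{n\in N}\gamma_n\,d_zf_n=0$ at $z_0$ with all $\gamma_n\ne0$, and
\[
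\chi=\sum_{n\in N}\gamma_n\,df_n
\]
is a nonzero cotangent vector to the base.

The covector $d_zf_n$ is a holomorphic differential $\omega_n$ on $Y$. Its divisor is the sum of the unique members of $|M_n|$ and $|K_Y\otimes M_n^{-1}|$. If $q$ lay in the first of these, then $M_{n-1}$ would be effective. If $q$ lay in the second, then $M_{n+1}$ would be effective. Hence, with respect to a local coordinate at $q$,
\[
e_n:=\gamma_n\,\omega_n(q)\ne0\qquad(n\in N).
\]

Fix an elliptic curve $E$, with odd theta function $\vartheta$, and put $\psi=\vartheta'/\vartheta$. The function $\psi$ is odd. By their poles, the functions $\delta\mapsto\psi(n\delta)$, $n\ge1$, are linearly independent, and so are the functions $\delta\mapsto\psi'(n\delta)$. Choose $\delta$ very general, after $Y$ and $z_0$ have been fixed. Glue $q\in Y$ to $0\in E$ and mark the points $p$ and $\delta$.

On the versal deformation of $Y\cup E$, let $t$ be the smoothing parameter and let $(z,\eta)$ be coordinates on the Jacobian. Write $F_n$ for the analogues of the $f_n$. For $t=0$ we have $F_n=f_n(z)\,\vartheta(\eta+n\delta)$. The $t$-derivative of the off-diagonal block of the period matrix at $t=0$ is a nonzero multiple of the vector of values at $q$ of the normalized differentials of $Y$; see \cite[Chapter III]{Fay} and \cite{Yamada}. After rescaling $t$, the heat equation therefore gives
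\begin{equation}\label{eq:dt}
\partial_tF_n=A_n\,\vartheta(\eta+n\delta)+\omega_n(q)\,\vartheta'(\eta+n\delta)\qquad(n\in N)
\end{equation}
at the points $(z_0,\eta)$ of the central fiber. The constant $A_n$ comes from the variation of the $Y$-blocks of the period matrix and of $\Delta$, so it does not depend on $\eta$. The $E$-blocks contribute multiples of $f_n(z_0)=0$.

\begin{lemma}\label{lem:attach}
Let $k\in\Z\setminus N$. Near $(z_0,-k\delta)$, the set $W_{N\cup\{k\}}$ is a section of $\J$ over a smooth divisor $D_k$ transverse to $\{t=0\}$. The conormal vector of $D_k$ at $Y\cup E$ is
\[
\chi+\sum_{n\in N}\bigl(\gamma_nA_n+e_n\,\psi((n-k)\delta)\bigr)\,dt.
\]
If $N\ne 2k-N$, then the nearby points of this section with $t\ne0$ are regular.
\end{lemma}
\begin{proof}
For $n\in N$, we may replace $F_n$ near this point by
\[
F_n/\vartheta(\eta+n\delta)=f_n+tS_n.
\]
By \eqref{eq:dt}, $S_n=A_n+\omega_n(q)\psi(\eta+n\delta)$ at the points $(z_0,\eta)$ of the central fiber. Any $h$ of these equations, together with $F_k$, have independent differentials along the fiber. The combination $\sum\gamma_n\,d(f_n+tS_n)$ is the displayed covector. This proves the first two assertions.

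For regularity it remains to show that the $h+1$ equations with $n\in N$ have independent differentials along the fiber when $t\ne0$. Their $\eta$-derivatives are $t\,\partial_\eta S_n$. So their Jacobian determinant is $t$ times a function whose value at $(z_0,-k\delta)$ is a nonzero multiple of $\sum e_n\psi'((n-k)\delta)$. As $\psi'$ is even and $\delta$ is very general, this vanishes only if $e_{k+j}=-e_{k-j}$ for all $j$, where $e_n=0$ for $n\notin N$. That would give $N=2k-N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
Translate $N$ so that its extreme elements are $0$ and $m$. Since $N$ is not symmetric, there is a $k_1\in N$ with $m-k_1\notin N$. No subset of $N$ containing $\{0,k_1,m\}$ is symmetric. We construct a rigid point for $\{0,k_1,m\}$, and then add the other elements of $N$ one at a time.

In both steps we apply Lemma~\ref{lem:attach} and take the point of the section over a very general point of $D_k$. Let $h'$ be the new genus. There are countably many $\nu$ with $|\nu|\ge h'+1$, and each irreducible component of $W_\nu|_{D_k}$ has closed analytic image. So rigidity follows from this claim:
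\begin{quote}
$(*)$ If $|\nu|\ge h'+1$ and a component $W$ of $W_\nu|_{D_k}$ surjects onto $D_k$, then $|\nu|=h'+1$ and $W$ is a $\Gamma$-translate of the section.
\end{quote}

\emph{Step 1: genus two.}
Let $Y$ be an elliptic curve with $q-p$ of order $m$. Use the odd theta function, and take $z_0=0$. Let $u$ be the local function on $\M_{1,2}$ that measures the displacement of $q-p$ from this torsion point. For $n\in m\Z$, the function $f_n$ is a unit times $z+nu$. Thus $z_0$ is a regular point of $W_{\{0,m\}}$, and Lemma~\ref{lem:attach} applies with $k=k_1$.

The entries of the period matrix and of $\Delta$ are local coordinates on $\overline{\M}_{2,2}$ at $Y\cup E$. In these coordinates $A_n=0$. Near a point $(0,\eta)$ of the central fiber, for $n\in m\Z$ with $\eta+n\delta\ne0$ in $E$, the equation $F_n=0$ reads
\begin{equation}\label{eq:two}
z+nu+t\bigl(\psi(\eta+n\delta)+o(1)\bigr)=0.
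\end{equation}
Fix an arc in $D_k$ through $Y\cup E$ with $t\not\equiv0$. Taking $\eta=-k\delta$ and $n=0,m$ in \eqref{eq:two}, we find that along this arc
\[
u/t\longrightarrow-\phi,\qquad\text{where }\ \phi=\frac{\psi(k\delta)+\psi((m-k)\delta)}{m}.
\]

Let $W$ be as in $(*)$. The theta divisor of a smooth curve of genus two is smooth, so $\nu$ is the indicator function of a set $N'$. After a base change, lift the arc to $W$, and let $(z',\eta)$ be its central point. At most one integer $n$ satisfies $\eta+n\delta=0$ in $E$. Let $K$ be the set of the other elements of $N'$, so that $|K|\ge2$. After a translation we may assume that $\min K=0$. Then $z'=0$ and $K\subset m\Z$. By \eqref{eq:two},
\begin{equation}\label{eq:const}
\psi(\eta+n\delta)-n\phi\quad\text{is independent of } n\in K.
\end{equation}

We show that $|K|=2$. Fix three integers $n$. The differences of the three expressions in \eqref{eq:const} are rational functions of $(\delta,\eta)\in E\times E$. Hence the set of $\delta$ for which the expressions agree for some $\eta$ is finite or cofinite. Suppose it is cofinite. Let $\delta\to0$ in this set, with $\eta$ in a fundamental domain centered at $0$, and pass to a subsequence with $\eta/\delta\to\xi\in\mathbb{C}\cup\{\infty\}$. After multiplication by $\delta$, the expressions tend to
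\[
\frac1{\xi+n}-\frac{n}{k(m-k)}.
\]
This is a non-constant rational function of $n$ of degree at most two, so it takes no value three times. The set is therefore finite, and our very general $\delta$ avoids it.

Thus $K=\{0,jm\}$ with $j\ge1$, and $N'=K\cup\{k'\}$ with $\eta=-k'\delta$. Now \eqref{eq:const} says that
\[
\psi(k'\delta)+\psi((jm-k')\delta)=j\,\psi(k\delta)+j\,\psi((m-k)\delta).
\]
Since $0<k<m$, linear independence gives $j=1$ and $k'\in\{k,m-k\}$. The element $z\mapsto-z-m\Delta$ of $\Gamma$ exchanges the two cases, so we may assume $k'=k$. Then $W$ is contained in the section near $(0,-k\delta)$, and equals it by dimension. This proves $(*)$.

\smallskip
\emph{Step 2: the inductive step.}
Changing notation, let $N$ be the set constructed so far, with $|N|=h+1$, and let $z_0\in W_N$ be rigid. Let $k$ be the next element. Lemma~\ref{lem:attach} applies, since $N$ is not symmetric and has no consecutive elements.

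Let $W$ be as in $(*)$, with $h'=h+1$, and let $(z',\eta)\in W$ lie over $Y\cup E$. Then
\[
h+2\le|\nu|\le\iota(z')+\iota(\eta)\le(h+1)+1.
\]
By rigidity, after applying an element of $\Gamma$ we have $(z',\eta)=(z_0,-k'\delta)$ for an integer $k'$, and $\nu$ is the sum of the indicator functions of $N$ and $\{k'\}$.

Suppose that $k'\in N$. Then $F_{k'}$ has multiplicity at least two along the fibers at every point of $W$. Near $(z_0,-k'\delta)$, we have
\[
F_{k'}=f_{k'}\,\vartheta(\eta+k'\delta)+tU,
\]
where $U$ is a unit by \eqref{eq:dt}. The two factors of the first term are part of a coordinate system on the fibers. At a critical point along a fiber both are $O(t)$, so $F_{k'}=tU+O(t^2)$ there. Hence $W\subseteq\{t=0\}$, a contradiction.

So $k'\notin N$. Near $(z_0,-k'\delta)$, the set $W$ lies in the section over $D_{k'}$. Since $W$ lies over $D_k$ and $\dim W\ge\dim D_k$, the germs $D_k$ and $D_{k'}$ coincide. Comparing their conormal vectors gives
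\[
\sum_{n\in N}e_n\,\psi((n-k)\delta)=\sum_{n\in N}e_n\,\psi((n-k')\delta).
\]
Put $P(T)=\sum e_nT^n$. Since $\psi$ is odd and $\delta$ is very general,
\[
T^{-k}P(T)-T^{k}P(T^{-1})=T^{-k'}P(T)-T^{k'}P(T^{-1}).
\]
If $k'\ne k$, this gives $P(T)=-T^{k+k'}P(T^{-1})$. All the $e_n$ are nonzero, so $N$ would be symmetric. Hence $k'=k$ and $W$ is the section. This proves $(*)$ and the proposition. \qed

\section{Applications to expected maximal Brill--Noether loci}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $I$ be a finite non-empty set of positive integers and put $c=\max_{r\in I}c_r$. Suppose that
\begin{equation}\label{eq:hyp}
g\ge(c+2)(r+1)(r+2)\qquad\text{for all } r\in I.
\end{equation}
Then $\bigcap_{r\in I}\M^r_g$ has a component of codimension $c_I=\sum_{r\in I}c_r$ whose general curve has type $I$.
\end{theorem}

Since $c_r\le r+1$, this implies Theorem~\ref{thm:A}; the case $I=\emptyset$ is the Brill--Noether theorem. We assume \eqref{eq:hyp} for the rest of the section.

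\subsection{The chain}
For $r\in I$, put
\[
m_r=r+b_r-c_r,\qquad
\tau_r=\begin{cases}
b_1-c_1&\text{if } r=1,\\[2pt]
b_1+\sum_{j\in I,\ 2\le j<r}jc_j&\text{if } r\ge2.
\end{cases}
\]
By \eqref{eq:gap} and \eqref{eq:hyp}, we have $b_r-b_{r+1}\ge c_r+2$. Hence
\begin{equation}\label{eq:spread}
m_r>r+1+b_{r+1}\ge s+b_s\qquad\text{for all } s\in R_g \text{ with } s>r.
\end{equation}

\begin{lemma}\label{lem:schedule}
For each $r\in I$ there is a partition $\pi$ of $\tau_r$ with
\[
b_r-c_r=\pi_1>\pi_2>\dots>\pi_{r+1}=0.
\]
The set $N_r=\{x-1-\pi_x:1\le x\le r+1\}$ has diameter $m_r$ and no two consecutive elements. It is not symmetric if $r\ge2$. Moreover, $\tau_r+rc_r<g$.
\end{lemma}
\begin{proof}
The case $r=1$ is immediate, so let $r\ge2$. Put $\ell=b_r-c_r$, which is at least $r$ by \eqref{eq:hyp}. The sizes of the partitions of the stated form fill the interval from $\ell+\binom r2$ to $r\ell-\binom r2$. Its midpoint is
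\[
\frac{(r+1)\ell}{2}=\frac{g-rc_r}{2}<\frac g2<\tau_r.
\]
On the other hand,
\begin{align*}
\tau_r+rc_r+\binom r2&\le\frac g2+1+\frac{r-1}{2}\bigl(c(r+2)+r\bigr)\\
&\le\frac g2+\frac{r-1}{2}(c+1)(r+2)\le\frac{rg}{r+1}<rb_r.
\end{align*}
So $\tau_r$ lies in the interval, and $\tau_r+rc_r<g$. If $N_r$ were symmetric, then $\pi_x+\pi_{r+2-x}=\ell$ for all $x$, and $\tau_r$ would be the midpoint. The other properties of $N_r$ are clear.
\end{proof}

For $r\ge2$, a \emph{block of rank $r$} is a twice-pointed curve of genus $r$ given by Proposition~\ref{prop:rigid} for the set $N_r$. A block of rank $1$ is an elliptic curve with $q-p$ of order $m_1$. A \emph{link} is an elliptic curve with $q-p$ non-torsion.

Let $X$ be a chain of genus $g$ that has, for each $r\in I$, a run of $c_r$ consecutive blocks of rank $r$ preceded by components of total genus $\tau_r$, and whose other components are links. The runs do not overlap, by the definition of $\tau_r$, and they fit in genus $g$ by Lemma~\ref{lem:schedule}.

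\begin{lemma}\label{lem:capacity}
Let $s\in R_g$, and let $\sigma$ be a diagram with at most $s+1$ non-empty rows and spread at most $s+b_s$. Suppose that a component $Y$ of $X$, of genus $h$, supports $\sigma$. Then $|\sigma|\le h$, unless $Y$ is a block of rank $s$, in which case $|\sigma|\le h+1$.
\end{lemma}
\begin{proof}
Suppose that $|\sigma|>h$. Then $Y$ is not a link, so it is a block of rank $r=h$.

If $r=1$, the contents of the boxes of $\sigma$ are distinct and congruent modulo $m_1$. Then \eqref{eq:spread} gives $s=1$. Since $2m_1>1+b_1$, we also get $|\sigma|=2$.

If $r\ge2$, Proposition~\ref{prop:rigid} shows that $|\sigma|=r+1$ and that the contents form a translate of $\pm N_r$. No two of them are consecutive, so each row of $\sigma$ has at most one box. Thus $s\ge r$. The spread of $\sigma$ is $m_r$, so $s\le r$ by \eqref{eq:spread}.
\end{proof}

\subsection{Limit linear series on the chain}

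\begin{prop}\label{prop:chain}
If $s\in R_g\setminus I$, then $X$ has no limit $g^s_{d_s}$. If $r\in I$, then the space of refined limit $g^r_{d_r}$'s on $X$ has an isolated point.
\end{prop}
\begin{proof}
For $s\notin I$, a limit $g^s_{d_s}$ would give $(s+1)b_s\le g$ by Lemmas~\ref{lem:cover} and~\ref{lem:capacity}. This is false.

Let $r\in I$, with $\pi$ as in Lemma~\ref{lem:schedule}. Choose an increasing sequence of partitions from the empty one to the $(r+1)\times b_r$ rectangle, with one step for each component of $X$, as follows. It reaches $\pi$ just before the first block of rank $r$. At each block of rank $r$ it gains one box in every row. At every other component it gains as many boxes as the genus. This is possible because $|\pi|=\tau_r$, $\pi_1+c_r=b_r$, and the rectangle has $g+c_r$ boxes. No row grows by more than the genus at any step, so all the associated vanishing orders lie in $[0,d_r]$.

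Let $\lambda\subset\mu$ be the step at a component $Y$. If $Y$ is not a block of rank $r$, then $G_{\lambda,\mu}(Y)\ne\emptyset$ by \eqref{eq:exist}. If $Y$ is a block of rank $r$, then the contents $n_x=x-1-\lambda_x$ of $\mu/\lambda$ form a translate of $N_r$. So there is an $M\in\Pic^{r-1}(Y)$ such that every $M_{n_x}$ is effective and no $M_{n_x\pm1}$ is effective. The nonzero sections of the $M_{n_x}$ then vanish at neither $p$ nor $q$. They span a linear series of shape $(\lambda,\mu)$ in $M(\gamma p+(d_r-\gamma-r+1)q)$.

In either case, every point of $G_{\lambda,\mu}(Y)$ has shape exactly $(\lambda,\mu)$. Otherwise, by Lemma~\ref{lem:support}, $Y$ would support the diagram obtained from $\mu/\lambda$ by adding one box $(x,\lambda_x)$ or $(x,\mu_x+1)$. This diagram has spread at most $r+b_r$, so Lemma~\ref{lem:capacity} forbids it. By Lemma~\ref{lem:finite}, each $G_{\lambda,\mu}(Y)$ is finite.

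A choice of one point in each $G_{\lambda,\mu}(Y)$ is a refined limit series. It is isolated, since the vanishing orders at the nodes are locally constant among refined limit series on $X$.
\end{proof}

\subsection{Simultaneous smoothing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be a neighborhood of $X$ as in (EH2), for all $r\in I$ at once. Let $t_1,\dots,t_n$ be local equations of the boundary divisors corresponding to the nodes of $X$, and let $B_0$ be their common zero locus.

We claim that, near $X$, the curves in $B_0$ that have a limit $g^r_{d_r}$ for every $r\in I$ lie in a subset of codimension at least $c_I$. Up to translation, only finitely many multisets of contents have a given size and bounded spread. So Lemma~\ref{lem:capacity} continues to hold for all chains in $B_0$ near $X$. Suppose that such a chain has a limit $g^r_{d_r}$. The rectangle has $g+c_r$ boxes, so by Lemma~\ref{lem:cover} each of the $c_r$ deformed blocks of rank $r$ supports a diagram with $r+1$ boxes in the rectangle. By Lemma~\ref{lem:general}, this is a proper closed condition on that block. The blocks vary independently in $B_0$, which proves the claim.

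Let $G$ be the fiber product over $B$ of the schemes in (EH2) for the pairs $(r,d_r)$, $r\in I$. Since $B$ is smooth, every component of $G$ has dimension at least $\dim B-c_I$. By Proposition~\ref{prop:chain}, the fiber of $G$ over $X$ has an isolated point. Let $G'$ be a component through that point, shrunk so that it is quasi-finite over $B$. By the claim,
\[
\dim G'|_{B_0}\le\dim B-n-c_I\le\dim G'-n.
\]
The non-empty set $G'|_{B_0}$ is cut out by $t_1,\dots,t_n$. If some $t_j$ vanished identically on $G'$, this set would have codimension less than $n$. Hence the general point of $G'$ lies over a smooth curve.

It follows that $\bigcap_{r\in I}\M^r_g$ has a component $Z$ of codimension at most $c_I$ whose closure contains $X$. By (EH1) and the claim, this closure meets $B_0$ in codimension at least $c_I$ near $X$. So $Z$ has codimension exactly $c_I$. Finally, let $s\in R_g\setminus I$. By Proposition~\ref{prop:chain} and (EH1), $X$ is not in the closure of $\M^s_g$. Thus $Z\nsubseteq\M^s_g$, and the general curve of $Z$ has type $I$.
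\end{proof}

\begin{remark}
The blocks of rank $r$ use genus $rc_r$, and \eqref{eq:spread} requires $c_r+2\le b_r-b_{r+1}$. When $I=\{1,\dots,r\}$ and the $c_i$ are of order $i$, each of these constraints forces $g$ to be at least of order $r^3$. So this construction alone does not reach Conjecture~\ref{conj}.
\end{remark}

\section{Curves on K3 surfaces}\label{sec:K3}

We prove Theorem~\ref{thm:B} by extending the method of \cite{AHK}, which builds on \cite{Lazarsfeld}, to higher Picard number. Let $I\subseteq R_g$ have at most nine elements. Throughout, $g$ is large, and $o(1)$ denotes a quantity tending to zero with $1/g$, uniformly in $I$.

\subsection{The lattice}
Let $\Lambda$ be the even lattice with basis $H$ and $L_r$, $r\in I$, and with
\[
H^2=2g-2,\qquad H\cdot L_r=d_r,\qquad L_r^2=2r-2,\qquad L_r\cdot L_{r'}=\floor{\frac{d_rd_{r'}}{4g-4}}\quad(r\ne r').
\]
Then $(H-L_r)^2=2b_r-4$. For $D=nH+\sum n_rL_r$, put
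\[
u_r=\frac{n_rd_r}{g-1},\qquad U=\sum u_r,\qquad e=\frac{D\cdot H}{g-1}=2n+U.
\]
Since $r\le\sqrt g$, we have $d_r/(g-1)=r/(r+1)+o(1)$, and
\begin{equation}\label{eq:form}
\frac{4D^2}{g-1}=2e^2-U^2-(1+o(1))\sum u_r^2.
\end{equation}
In particular, $H^\perp$ is negative definite. Below, classes involving $L_1$ are to be omitted if $1\notin I$.

\begin{lemma}\label{lem:lattice}
If $D\in\Lambda$ is nonzero, $D^2\ge-2$ and $0\le D\cdot H\le g-1$, then $D$ is one of the classes $L_r$, $H-L_r$, $H-2L_1$. In particular, $D\cdot H\ge g/2$.
\end{lemma}
\begin{proof}
Since $0\le e\le1$, the number $e$ is the distance from $U$ to $2\Z$. So $e\le|U|$, and \eqref{eq:form} gives
\[
U^2+\sum u_r^2\le2e^2+o(1),\qquad\sum u_r^2\le e^2+o(1)\le1+o(1).
\]
Suppose that at least two of the $n_r$ are nonzero. Since $(2/3)^2+(3/4)^2>1$, there are exactly two, both are $\pm1$, and one of them is $n_1$. Then $\sum u_r^2\ge25/36+o(1)$. If the signs differ, then $e\le1/2+o(1)$, contradicting the second inequality. If they agree, then $|U|\ge7/6+o(1)$ and $e\le5/6+o(1)$, contradicting the first.

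So exactly one $n_r$ is nonzero, and either $|n_r|=1$, or $r=1$ and $|n_1|=2$. As $g/2\le d_r\le g-1$ and $d_1=\lceil g/2\rceil$, the bound on $D\cdot H$ leaves only the listed classes.
\end{proof}

Every even lattice of signature $(1,k)$ with $k\le9$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Morrison}. Let $S$ be such a surface for $\Lambda$. After a sign change and reflections, we may assume that $H$ is nef. By Lemma~\ref{lem:lattice}, every curve on $S$ has degree at least $g/2$. Hence $H$ is ample, and it is base point free by \cite{SD}. Let $C\in|H|$ be a smooth curve. We have $h^0(L_r)\ge r+1$ and $h^0(L_r-H)=0$, so $C\in\M^r_g$ for every $r\in I$.

\begin{lemma}\label{lem:decomp}
Let $H=D_1+D_2+T$, where $D_1,D_2$ are nef and nonzero and $T$ is effective or zero. Then either $T=0$ and $\{D_1,D_2\}=\{L_r,H-L_r\}$ for some $r\in I$, or $D_1=D_2=L_1$. Neither $D_i$ has itself a decomposition of this form.
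\end{lemma}
\begin{proof}
If $T=0$, apply Lemma~\ref{lem:lattice} to the $D_i$ of smaller degree, noting that $(H-2L_1)^2<0$. If $T\ne0$, each of the three classes has degree at most $g-2$. Then $D_1=L_r$ and $D_2=L_{r'}$ for some $r,r'\in I$, and $T$ is the class of an irreducible curve. Lemma~\ref{lem:lattice} applied to $T$ gives $r=r'=1$.

If some $D_i$ decomposed further, then $H$ would be the sum of three nonzero nef classes and a class that is effective or zero. By the first part, the three nef classes would all equal $L_1$. But $H-3L_1$ is nonzero of degree less than $g/2$.
\end{proof}

\subsection{Lazarsfeld--Mukai bundles}
Call a nonzero torsion-free sheaf $F$ on $S$ \emph{positive} if it is generated by global sections off a finite set and $H^2(F)=0$. Then $c_1(F)$ is nef and nonzero, and every nonzero torsion-free quotient of $F$ is positive. Put
\[
x(F)=\rk F,\qquad y(F)=\chi(F)-\rk F.
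\]
Riemann--Roch gives $\chi(F,F)=2x(F)y(F)-c_1(F)^2$, and this is at most $2$ if $F$ is simple.

As in \cite{Lazarsfeld}, a positive bundle $F$ that is not simple has a nonzero endomorphism that drops rank everywhere. Its image $F_1$, and the quotient $F_2$ of $F/F_1$ by its torsion, are positive. They satisfy
\begin{equation}\label{eq:split}
c_1(F)=c_1(F_1)+c_1(F_2)+T,
\end{equation}
where $T$ is the class of the torsion.

\begin{lemma}\label{lem:bound}
Let $F$ be positive, with $c_1(F)$ one of the classes $D_i$ of Lemma~\ref{lem:decomp}. There are positive integers $x'\ge x(F)$ and $y'\ge y(F)$ with $x'y'\le c_1(F)^2/2+1$.
\end{lemma}
\begin{proof}
Form the universal extension
\[
0\to H^1(F^{\vee\vee})\otimes\calO_S\to F'\to F^{\vee\vee}\to0.
\]
Then $F'$ is a positive bundle with $H^1(F')=0$ and $c_1(F')=c_1(F)$. We have $x(F')\ge x(F)$ and $y(F')\ge y(F)$. Also $y(F')=h^0(F')-\rk F'\ge1$, since $F'$ is not trivial. By \eqref{eq:split} and Lemma~\ref{lem:decomp}, $F'$ is simple. Take $x'=x(F')$ and $y'=y(F')$.
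\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $C\in\M^s_g$ with $s\in R_g$. We show that $s\in I$. There is a line bundle $A$ on $C$ with
\[
x:=h^0(A)\ge s+1,\qquad y:=h^1(A)\ge b_s.
\]
Removing a base point of $A$ or of $K_C\otimes A^{-1}$ increases one of $x,y$ and preserves the other. So we may assume that both bundles are base point free. The Lazarsfeld--Mukai bundle $F$ of $A$ is then positive, with
\[
c_1(F)=H,\qquad c_2(F)=\deg A,\qquad x(F)=x,\qquad y(F)=y;
\]
see \cite{Lazarsfeld}. Since $xy>g$, it is not simple. Apply Lemma~\ref{lem:decomp} to \eqref{eq:split}.

Suppose that $c_1(F_1)=c_1(F_2)=L_1$. Both sheaves have rank one by Lemma~\ref{lem:bound}. So $x=2$ and $\deg A\ge L_1\cdot(H-L_1)=d_1$, whence $y\le b_1$.

Otherwise $T=0$, and the saturation of $F_1$ is again positive. Apply Lemma~\ref{lem:bound} to it and to $F_2$. We obtain $r\in I$ and positive integers $x_i,y_i$ with
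\[
x\le x_1+x_2,\qquad y\le y_1+y_2,\qquad x_1y_1\le r,\qquad x_2y_2\le b_r-1.
\]
The product of $x_1y_2$ and $x_2y_1$ is at most $r(b_r-1)$. If both were at least $2$, their sum would be at most $2+r(b_r-1)/2$. For large $g$ this would give
\[
xy\le\frac{(r+2)(b_r+1)}{2}\le\frac34\,(g+2r+2)\le g,
\]
a contradiction. So $x_2=y_1=1$ or $x_1=y_2=1$.

In every case there is an $r\in I$ with $\min(x,y)\le r+1$ and $\max(x,y)\le b_r$. Since $s+1\le b_s$, we get $s\le r$ and $b_s\le b_r$. As $b_r$ is strictly decreasing on $R_g$, it follows that $s=r$. Hence $C$ has type $I$.
\end{proof}

\end{document}
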